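# Exact Berry–Esseen asymptotics for minimum-contrast estimators in fractional stochastic evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum-contrast drift estimators of Kříž and Maslowski for linear evolution equations driven by cylindrical fractional Brownian motion. For every Hurst index $H\in(0,1)$ we identify, in total variation, the first correction to the limit law. This gives exact rates and constants for continuous and discrete observations, and for non-anticipating square-integrable initial values. In the non-Gaussian range $H>3/4$ the exact order is $|b|T^{3-4H}+T^{2H-2}$ for an explicit constant $b$, so a further transition occurs at $H=5/6$. As a by-product, the quadratic variation of fractional Brownian motion converges to the Rosenblatt law at the exact rate $n^{3-4H}$, the square of the previously known bound.

## 1. Setting and previous results

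Let $\mathcal V,U,\mathcal K$ be real separable Hilbert spaces. Let $W^H=\sum_jW_je_j$ be a two-sided cylindrical fractional Brownian motion (fBm) on $U$. Consider the equation in $\mathcal V$
$$dX=\alpha AX\,dt+\Phi\,dW^H,\qquad X(0)=X_0,\qquad \mathbb E|X_0|^2<\infty,$$
where $\alpha>0$ is unknown. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Our assumptions are those of [KM]:

- **(A0)** $A$ generates an analytic semigroup $S$, and $(\lambda_0-A)^{\epsilon_0-1}\Phi$ is bounded for some $\epsilon_0\in(0,1]$ and large $\lambda_0$.
- **(A1)** $\|S(t)\Phi\|_2\le Ct^{-\gamma}$ for small $t$, with $0\le\gamma<H$.
- **(A2)** $\|S(t)\|\le Ce^{-\rho t}$ for some $\rho>0$.

Put $S_\alpha(t)=S(\alpha t)$. The stationary solution
$$Z(t)=\int_{-\infty}^tS_\alpha(t-s)\Phi\,dW^H(s)$$
is a continuous Gaussian process, and $X(t)=Z(t)+S_\alpha(t)Y$ with $Y=X_0-Z(0)$.

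Fix a bounded operator $P:\mathcal V\to\mathcal K$ with $m:=\mathbb E|PZ(0)|^2>0$. By self-similarity, $m=\alpha^{-2H}m_1$ with $m_1$ independent of $\alpha$. Let $\nu$ be Lebesgue measure on $\mathbb R$ or counting measure on $\mathbb Z$; in the second case $T$ is an integer. The estimator is
$$\hat\alpha_T=(M_T/m_1)^{-1/(2H)},\qquad M_T=\frac1T\int_{(0,T]}|PX(t)|^2\,\nu(dt).$$
The choices $P=I$ and $P=\langle\cdot,w\rangle$ give the four estimators of [KM].

**Previous results.** Let $\xi_H(T)=\max(T^{-1/2},T^{4H-3})$.

- Kříž and Maslowski [KM, Theorem 6.1 and Remark 6.1] treat $H<3/4$. They bound the error of the distribution function on compact sets by $O(\xi_H)$ for the stationary solution, and by $O(\sqrt{\xi_H})$ in general.
- For the scalar equation with $X_0=0$ and fixed step, Tang, Li, Yang, Yi and Chen [T+] prove the global Kolmogorov bound $O(\xi_H)$. They note the bound $O(1/\log T)$ at $H=3/4$.
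- For the scalar equation with continuous observation, deterministic $X_0$ and $1/2<H<3/4$, Tudor and Yoshida [TY] prove an Edgeworth expansion that holds in total variation.
- Es-Sebaiy and Chen [EC] give upper bounds for scalar high-frequency data. Their total variation bound for the non-stationary second moment contains a term $T^{-1/4}$.
- For $H>3/4$, Hu, Nualart and Zhou [HNZ] identify the Rosenblatt limit of the scalar estimator. Non-central limit theorems in Hilbert spaces appear in [DRZ].
- For exactly standardised stationary quadratic sums with a Gaussian limit, optimal rates are known [NP, NV]. For the quadratic variation of fBm with $H>3/4$, Breton and Nourdin [BN] prove the total variation bound $O(n^{3/4-H})$. Zintout [Zi] improves it to $O(n^{3/2-2H})$, the best bound we know of.

## 2. Results

### Notation

Let $R(t)=\mathbb E[PZ(t)\otimes PZ(0)]$, where $(x\otimes y)z=\langle y,z\rangle x$. Define
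$$k(t)=PS_\alpha(t)\Phi,\qquad G=\int_0^\infty k(t)\,dt,\qquad L=H(2H-1)GG^*,\qquad a=\|L\|_2^2 .$$
We say there is *long memory* if $H>1/2$ and $G\neq0$, and *short memory* otherwise. If $P=I$ then $G\ne0$, because $S_\alpha(t)G=\int_t^\infty k$ and $m>0$.

We distinguish five cases. In (b)–(e) long memory is assumed.

| Case | Range | $\varepsilon=\varepsilon_T$ | $\sigma^2$ |
|---|---|---|---|
| (a) | short memory, or $H<5/8$ | $T^{-1/2}$ | $2\int\Vert R\Vert_2^2\,d\nu$ |
| (b) | $H=5/8$ | $T^{-1/2}$ | $2\int\Vert R\Vert_2^2\,d\nu$ |
| (c) | $5/8<H<3/4$ | $T^{-1/2}$ | $2\int\Vert R\Vert_2^2\,d\nu$ |
| (d) | $H=3/4$ | $(T\log T)^{-1/2}$ | $4a$ |
| (e) | $H>3/4$ | $T^{1-2H}$ | $c_*$ |

The constants we need are
$$c_*=\frac{2a}{(4H-3)(2H-1)},\qquad c=\frac{2H+1}{4Hm},\qquad \beta=\int_{(0,\infty)}\big(\mathbb E|PX|^2-m\big)\,d\nu,$$
$$\kappa=8\iint \operatorname{Tr}\big(R(s)R(t)R(-s-t)\big)\,\nu(ds)\nu(dt)\quad\text{in (a), (b)},$$
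$$b=\lim_{T\to\infty}\Big(2\int_{[-T,T]}\|R\|_2^2\,d\nu-4a\log T\Big)-4a\quad\text{in (d)},$$
$$b=\lim_{T\to\infty}\Big(2\int_{[-T,T]}\|R\|_2^2\,d\nu-\frac{4a\,T^{4H-3}}{4H-3}\Big)\quad\text{in (e)}.$$

For a Hilbert–Schmidt operator $B\ge0$ with decreasing eigenvalues $\lambda_j(B)$, let
$$\mathcal Q(B)=\sum_j\lambda_j(B)(N_j^2-1),$$
where the $N_j$ are independent standard normal variables.

In (a)–(d), let $p$ be the $N(0,\sigma^2)$ density. In (e), let $p$ be the density of $\mathcal Q(B_\infty)$, where $B_\infty$ acts on $L^2([0,1];\mathcal K)$ with kernel $|x-y|^{2H-2}L$. This variable is a sum of independent Rosenblatt variables weighted by the eigenvalues of $L$.

The normalised estimation error is
$$\mathcal E_T=\frac{2Hm}{\alpha}\,T\varepsilon_T\,(\alpha-\hat\alpha_T).$$

Let $\mathcal G=\sigma(W^H(s):s\le0)$. Call $X_0$ *non-anticipating* if $X_0$ and $W^H$ are conditionally independent given $\mathcal G$. This covers initial values that are deterministic, independent of the noise, or functions of the past noise, such as $Z(0)$.

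We identify densities with measures, write $\mathcal L(\cdot)$ for laws, and write $\|\cdot\|_1$ for the total variation norm. The total variation and Kolmogorov distances are $d_{TV}$ and $d_K$.

### Statements

**Theorem 1.** *Assume (A0)–(A2) and let $X_0$ be non-anticipating. Then*
$$\|\mathcal L(\mathcal E_T)-p-q_T\|_1=o(r_T),$$
*where, with $q=c\,(x^2p)'-\beta p'-\frac\kappa6p'''$,*

| Case | $q_T$ | $r_T$ |
|---|---|---|
| (a) | $T^{-1/2}q$ | $T^{-1/2}$ |
| (b) | $T^{-1/2}\big(q+\frac{c_*}2p''\big)$ | $T^{-1/2}$ |
| (c) | $\frac{c_*}2T^{4H-3}p''$ | $T^{4H-3}$ |
| (d) | $\frac{b}{2\log T}p''-\frac{32\pi\operatorname{Tr}L^3}{3(\log T)^{3/2}}p'''$ | $\frac{\lvert b\rvert}{\log T}+(\log T)^{-3/2}$ |
| (e) | $\frac b2T^{3-4H}p''+c\,T^{2H-2}(x^2p)'$ | $\lvert b\rvert T^{3-4H}+T^{2H-2}$ |

*Consequently*
$$d_{TV}(\mathcal E_T,p)=\tfrac12\|q_T\|_1+o(r_T),\qquad d_K(\mathcal E_T,p)=\sup_x\Big|\int_{-\infty}^xq_T\Big|+o(r_T).\tag{1}$$
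*Both distances have exact order $r_T$, except in case (a) when both $\beta=c\sigma^2$ and $\kappa=6c\sigma^4$. In that event they are $o(T^{-1/2})$. The exception never occurs for the stationary solution.*

For example, in case (c),
$$d_{TV}\sim2d_K\sim \frac{|c_*|}{\sigma^2\sqrt{2\pi e}}\,T^{4H-3}.$$

Case (a) also occurs with $H\ge 3/4$. Take the Dirichlet heat equation on $(0,1)$ with noise at the point $1/2$, as in [KM, §7.2], observed through $w(x)=\sin\pi x+9\sin3\pi x$. Then $k(t)=e^{-\pi^2\alpha t}-9e^{-9\pi^2\alpha t}$, so $G=0$ and $m>0$.

**Proposition 2.** *In case (e), suppose that observation is continuous, $P=I$, and $A$ is self-adjoint. Then $b<0$. Hence the exact rate is $T^{3-4H}$ for $3/4<H\le5/6$ and $T^{2H-2}$ for $5/6\le H<1$.*

The paper [KM] also allows $X_0$ to depend on the future noise. The next theorem covers this situation. Let $\mathcal E^0_T$ denote $\mathcal E_T$ for the stationary solution, and set $\mathcal E_T=-\infty$ if $M_T=0$.

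**Theorem 3.** *For every square-integrable $X_0$ we have $d_K(\mathcal E_T,\mathcal E_T^0)=o(\sqrt{\varepsilon_T})$. In particular, for $H<3/4$,*
$$d_K(\mathcal E_T,p)=O(T^{4H-3})+o(T^{-1/4})=o\big(\sqrt{\xi_H(T)}\big).$$
*If $H<11/16$, there is a square-integrable $X_0$ for which $d_K(\mathcal E_T,p)\ge C^{-1}T^{-1/4}/\log T$ for all large $T$ of the form $2^j$.*

Thus non-anticipation cannot be dropped from Theorem 1.

**Theorem 4.** *Let $W$ be a scalar fBm with $H>3/4$, and put*
$$V_n=n^{1-2H}\sum_{i=1}^n\big((W(i)-W(i-1))^2-1\big).$$
*Define $p$ and $b$ as in case (e), with $R$ the covariance of the increments and $L=H(2H-1)$. Then $b<0$ and*
$$d_{TV}(V_n,p)\sim\tfrac14|b|\,\|p''\|_1\,n^{3-4H},\qquad d_K(V_n,p)\sim\tfrac12|b|\sup|p'|\;n^{3-4H}.$$

**What is new.** Theorem 1 replaces the local upper bounds of [KM] by exact global asymptotics in total variation. It removes the square-root loss for non-anticipating initial values and the restriction $H<3/4$. Its scalar, continuous-time special case with deterministic $X_0$ and $1/2<H<3/4$ is due to [TY]. To our knowledge, the expansions (d) and (e), the transition at $5/6$, and Theorems 3 and 4 are new even in dimension one. We do not treat sampling with step tending to zero.

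**Method.** We use the classical characteristic-function approach to Edgeworth expansions, with two additional ingredients. In case (e), the normalised covariance operator converges at rate $T^{1-2H}$ in *operator norm*, much faster than in Hilbert–Schmidt norm. It follows that only the variance correction matters for the second moment. For the initial condition, we condition on the past, which gives an explicit characteristic function.

## 3. Covariance and prediction

After decreasing $\rho$, assumptions (A1) and (A2) give
$$\|S_\alpha(t)\|\le Ce^{-\rho t},\qquad \|k(t)\|_2\le Ct^{-\gamma}e^{-\rho t}\qquad(t>0).$$
Put $\Lambda=T^{2H-1}$ under long memory and $\Lambda=1$ under short memory. Put $\delta=\varepsilon\Lambda$. Then $\delta$ is a negative power of $T$ in (a)–(c), equals $(\log T)^{-1/2}$ in (d), and equals $1$ in (e).

The scalar form of the next lemma is in [CKM].

**Lemma 5.** *We have $\|R(t)\|_2\le m$ and*
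$$\big\|R(t)-|t|^{2H-2}L\big\|_2\le C|t|^{2H-3}\qquad(|t|\ge1).\tag{2}$$

*Proof.* The first bound is the Cauchy–Schwarz inequality. Since $R(-t)=R(t)^*$, take $t\ge1$. Let $Q$ be the covariance of $Z(0)$. Lemma 5.1 of [KM] gives
$$R(t)=PS_\alpha(t)QP^*+H(2H-1)\int_0^t\!\!\int_0^\infty k(u)k(v)^*(t-u+v)^{2H-2}\,dv\,du .$$
The first term is exponentially small.

For $u>t/2$, use $(t-u+v)^{2H-2}\le(t-u)^{H-1}v^{H-1}$. Since $\gamma<H$, this part of the integral is $O(t^He^{-\rho t/2})$.

For $u\le t/2$, the mean value theorem gives
$$|(t-u+v)^{2H-2}-t^{2H-2}|\le Ct^{2H-3}(u+v).$$
Finally, $\int_0^{t/2}k-G$ is exponentially small. ∎

Let $\mathfrak H_T=L^2((0,T],\nu;\mathcal K)$, with norm $\|\cdot\|$. Let $\zeta(t)=\mathbb E[PZ(t)\mid\mathcal G]$, taken in a jointly measurable version.

**Lemma 6.** *We have $\tau:=\mathbb E\|\zeta\|^2\le C\Lambda$.*

*Proof.* The processes $\bar W_j(s)=\mathbb E[W_j(s)\mid\mathcal G]$ are independent, centred and identically distributed. Use the Mandelbrot–Van Ness representation
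$$W_j(s)=c_H\int\big((s-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\,d\omega(r),$$
where $\omega$ is a Brownian motion. Conditioning on the past of $\omega$ restricts the integral to $r<0$, and further conditioning is an $L^2$ contraction. Differentiating the kernel in $s$ shows that $\bar W_j$ is $C^2$ in $L^2(\Omega)$ on $(0,\infty)$, with
$$\|\bar W_j'(s)\|_{L^2}\le C|H-\tfrac12|s^{H-1},\qquad\|\bar W_j''(s)\|_{L^2}\le Cs^{H-2}.$$
For a Hilbert–Schmidt operator $J$, write $J\bar W'=\sum_j\bar W_j'Je_j$. It satisfies the same bounds multiplied by $\|J\|_2$.

For $0<\theta<t/2$,
$$PS_\alpha(\theta)Z(t-\theta)=PS_\alpha(t/2)Z(t/2)+\int_{t/2}^{t-\theta}k(t-s)\,dW^H(s).$$
By analyticity the integrand is $C^1$ in Hilbert–Schmidt norm. We may therefore integrate by parts, condition on $\mathcal G$, and integrate back. Letting $\theta\downarrow0$ gives
$$\zeta(t)=PS_\alpha(t/2)\,\mathbb E[Z(t/2)\mid\mathcal G]+\int_0^{t/2}k(u)\bar W'(t-u)\,du .$$
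Hence $\zeta(t)=G\bar W'(t)+O(t^{H-2})$ in $L^2(\Omega)$ for $t\ge1$. Therefore
$$\mathbb E|\zeta(t)|^2\le C(H-\tfrac12)^2\|G\|_2^2\,t^{2H-2}+Ct^{2H-4}\qquad(t\ge1).$$
Also $\mathbb E|\zeta(t)|^2\le m$ for all $t$. Integration proves the lemma. ∎

## 4. The covariance operator

Let $K_T\ge0$ be the covariance operator of $PZ$ in $\mathfrak H_T$. It has kernel $R(t-s)$ and trace $Tm$. Define
$$B_T=\varepsilon K_T,\qquad F_T^0=\varepsilon(\|PZ\|^2-Tm),\qquad F_T=\varepsilon(\|PX\|^2-Tm).$$
Then $F_T^0$ has the law of $\mathcal Q(B_T)$. Its variance is $v_T=2\|B_T\|_2^2$ and its third cumulant is $\kappa_T=8\operatorname{Tr}B_T^3$. Schur's test and (2) give
$$\|K_T\|\le\int_{[-T,T]}\|R\|_2\,d\nu\le C\Lambda,\qquad\text{so}\qquad\|B_T\|\le C\delta.\tag{3}$$

**Lemma 7.** *The limits defining $b$ exist, and the following asymptotics hold.*

| Case | $v_T-\sigma^2$ | $\kappa_T$ |
|---|---|---|
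| (a) | $o(T^{-1/2})$ | $(\kappa+o(1))T^{-1/2}$ |
| (b) | $(c_*+o(1))T^{-1/2}$ | $(\kappa+o(1))T^{-1/2}$ |
| (c) | $(c_*+o(1))T^{4H-3}$ | $o(T^{4H-3})$ |
| (d) | $b/\log T+O(1/T)$ | $(64\pi\operatorname{Tr}L^3+o(1))(\log T)^{-3/2}$ |
| (e) | $bT^{3-4H}+O(1/T)$ | not needed |

*In case (e) we also have*
$$\sup_j|\lambda_j(B_T)-\lambda_j(B_\infty)|\le CT^{1-2H},\qquad2\|B_\infty\|_2^2=\sigma^2,\qquad\sum_j\lambda_j(B_\infty)=\infty.\tag{4}$$

*Proof.* **Variance.** Put $\varrho=\|R\|_2^2$. Then
$$\frac{v_T}{\varepsilon^2T}=2\int_{[-T,T]}\varrho\,d\nu-\frac4T\int_{(0,T]}t\varrho(t)\,\nu(dt).$$
Under short memory, (2) gives $\int|t|\varrho\,d\nu<\infty$, so $v_T=\sigma^2+O(1/T)$.

Under long memory, $\varrho(t)=at^{4H-4}+O(t^{4H-5})$. Comparing sums with integrals in the discrete case, we get
$$2\int_{[-T,T]}\varrho\,d\nu=\frac{4aT^{4H-3}}{4H-3}+\text{const}+O(T^{4H-4}),$$
$$\frac4T\int_{(0,T]}t\varrho\,d\nu=\frac{4aT^{4H-3}}{4H-2}+O\Big(T^{4H-4}+\frac{\log T}T\Big).$$
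When $H=3/4$, the leading term of the first formula is replaced by $4a\log T$. The constant equals $\sigma^2$ if $H<3/4$, equals $b+4a$ if $H=3/4$, and equals $b$ if $H>3/4$. Subtraction gives the stated variances.

**Third cumulant in (a)–(c).** We have
$$\operatorname{Tr}K_T^3=\int_{(0,T]^3}\operatorname{Tr}\big(R(t_1-t_2)R(t_2-t_3)R(t_3-t_1)\big)\,d\nu^{\otimes3}.$$
As in [BBNP, KM], we bound the trace by a product of Hilbert–Schmidt norms. We then use Young's inequality
$$\iint f(s)f(t)f(s+t)\,\nu(ds)\nu(dt)\le\Big(\int f^{3/2}d\nu\Big)^2\qquad(f\ge0).$$
In (a) and (b), $\|R\|_2\in L^{3/2}(\nu)$. Dominated convergence gives $8T^{-1}\operatorname{Tr}K_T^3\to\kappa$. In (c), take $f=\|R\|_21_{[-T,T]}$ to get
$$\kappa_T=O(T^{-1/2}\log^2T+T^{6H-9/2})=o(T^{4H-3}).$$

**Cases (d) and (e).** For discrete observation, identify sequences with step functions. The operator $K_T$ then has the same nonzero eigenvalues as the operator on $L^2((0,T),dt;\mathcal K)$ with kernel $R(\lceil t\rceil-\lceil s\rceil)$. For either type of observation, (2) shows that the kernel differs from $|t-s|^{2H-2}L$ by at most
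$$C|t-s|^{2H-2}(1+|t-s|)^{-1}\tag{5}$$
in Hilbert–Schmidt norm.

In (d), rescaling to $[0,1]$ and dominated convergence give
$$T^{-3/2}\operatorname{Tr}K_T^3\to\operatorname{Tr}L^3\int_{[0,1]^3}\frac{dx\,dy\,dz}{\sqrt{|x-y||y-z||z-x|}}=8\pi\operatorname{Tr}L^3.$$
Indeed, in each of the six orderings the middle variable integrates to $\pi$, and the remaining integral is $\int_0^1(1-r)r^{-1/2}dr=4/3$.

In (e), the function (5) is integrable in $t-s$ over $\mathbb R$. By Schur's test, $K_T$ is within $O(1)$ in operator norm of the operator $K_T^0$ with kernel $|t-s|^{2H-2}L$. Rescaling shows that $\varepsilon K_T^0$ is unitarily equivalent to $B_\infty$. Weyl's inequality $|\lambda_j(B)-\lambda_j(B')|\le\|B-B'\|$ gives the first claim in (4). The second is a direct integration.

For the third, take a unit vector $z$ with $\langle Lz,z\rangle>0$. The orthonormal functions $f_i=\sqrt n\,1_{((i-1)/n,i/n]}z$ satisfy
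$$\sum_{i\le n}\langle B_\infty f_i,f_i\rangle=\text{const}\cdot n^{2-2H}\to\infty.\qquad∎$$

## 5. The stationary second moment

Write $\hat\mu(u)=\int e^{iux}\mu(dx)$ and $\|\varphi\|_*^2=\int(|\varphi|^2+|\varphi'|^2)\,du$. The Cauchy–Schwarz inequality with weight $1+x^2$ and Plancherel's theorem give, for a finite signed measure $\mu$,
$$\|\mu\|_1\le\|\hat\mu\|_*.\tag{6}$$

The characteristic function of $\mathcal Q(B)$ is $\phi_B=e^{\Psi_B}$, where
$$\Psi_B(u)=\sum_j\ell(u\lambda_j(B)),\qquad\ell(x)=-ix-\tfrac12\log(1-2ix),\qquad\ell'(x)=\frac{-2x}{1-2ix}.$$
Thus
$$|\phi_B(u)|=\prod_j(1+4u^2\lambda_j(B)^2)^{-1/4},\qquad|\Psi_B'(u)|\le2|u|\,\|B\|_2^2.\tag{7}$$
Each higher derivative of $\Psi_B$ is bounded. By (4), $B_\infty$ has infinite rank, so $\phi_{B_\infty}$ is a Schwartz function. Hence $p$ is a Schwartz function in all five cases.

**Lemma 8.** *Suppose that $0\le\tilde B_T\le B_T$ and $\operatorname{Tr}(B_T-\tilde B_T)=O(\delta)$. Then, for all large $T$,*
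$$|\phi_{\tilde B_T}(u)|\le C(1+|u|)^{-12}.$$
*In (a)–(d), moreover, $\Psi_{\tilde B_T}(u)\to-\sigma^2u^2/2$ and $\Psi_{\tilde B_T}'(u)\to-\sigma^2u$ for each $u$.*

*Proof.* In (a)–(d) we have $\|\tilde B_T\|\to0$ and $2\|\tilde B_T\|_2^2\to\sigma^2>0$. The two limits follow from $|\ell'(x)+2x|\le4x^2$. If $\|B\|\le\theta$, concavity of the logarithm and (7) give
$$|\phi_B(u)|\le(1+4\theta^2u^2)^{-\|B\|_2^2/(4\theta^2)}.$$
A sufficiently small fixed $\theta$ gives the required decay.

In (e), choose $C_1$ bounding both $\|B_T\|$ and $\operatorname{Tr}(B_T-\tilde B_T)$. Ky Fan's inequality says that the sum of the $n$ largest eigenvalues is subadditive. Hence
$$\sum_{j\le n}\lambda_j(B_T)\le C_1+\sum_{j\le n}\lambda_j(\tilde B_T)\le24C_1+n\lambda_{24}(\tilde B_T).$$
By (4) we can fix $n$ so that the left side exceeds $24C_1+1$ for all large $T$. Then $\lambda_{24}(\tilde B_T)\ge1/n$, and (7) applies. ∎

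**Proposition 9.** *In (a)–(d),*
$$\Big\|\mathcal L(F_T^0)-p-\frac{v_T-\sigma^2}2p''+\frac{\kappa_T}6p'''\Big\|_1=o(r_T).$$
*In (e),*
$$\Big\|\mathcal L(F_T^0)-p-\frac b2T^{3-4H}p''\Big\|_1=O\big(T^{1-2H}+b^2T^{6-8H}\big).\tag{8}$$

*Proof.* Write $\hat p=e^\Psi$ and $D=\Psi_{B_T}-\Psi$. Suppose that $D=\pi_T+\vartheta_T$, where $\pi_T$ is a polynomial of degree at most three with coefficients $O(r)$, and
$$|\vartheta_T(u)|+|\vartheta_T'(u)|\le Cr'(1+|u|)^4,$$
with $r,r'\to0$. Taylor's formula gives
$$\phi_{B_T}-(1+\pi_T)\hat p=\vartheta_T\hat p+D^2\int_0^1(1-s)e^{\Psi+sD}\,ds .$$
By Lemma 8,
$$|e^{\Psi+sD}|=|\hat p|^{1-s}|\phi_{B_T}|^s\le C(1+|u|)^{-12}.$$
By (7), $|\Psi'+sD'|\le C|u|$. It follows that
$$\|\phi_{B_T}-(1+\pi_T)\hat p\|_*=O(r^2+r').\tag{9}$$
We apply this together with (6), noting that $\widehat{p''}=-u^2\hat p$ and $\widehat{p'''}=iu^3\hat p$.

**Cases (a)–(d).** Use the identity
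$$\ell'(x)=-2x-4ix^2+\frac{8x^3}{1-2ix}.$$
It allows the choice
$$\pi_T=-\tfrac12(v_T-\sigma^2)u^2-\tfrac i6\kappa_Tu^3,\qquad r=r_T,\qquad r'=\operatorname{Tr}B_T^4.$$
Since $B_T\ge0$, we have $r'\le\|B_T\|\kappa_T/8=o(r_T)$. This proves the first claim. The domination of the fourth cumulant by the third parallels the third-moment theorem of [NV].

**Case (e).** Put $g(x)=\ell(x)+x^2$ and take
$$\pi_T=-\tfrac12(v_T-\sigma^2)u^2,\qquad\vartheta_T(u)=\sum_j\big[g(u\lambda_j(B_T))-g(u\lambda_j(B_\infty))\big].$$
Since $g'(x)=-4ix^2/(1-2ix)$, we have $|g'(x)|\le4x^2$ and $|g''(x)|\le10|x|$. Consequently
$$|\partial_\lambda g(u\lambda)|\le4|u|^3\lambda^2,\qquad|\partial_\lambda\partial_ug(u\lambda)|\le14u^2\lambda^2.$$
Integrating in $\lambda$ and using (4) gives
$$|\vartheta_T|+|\vartheta_T'|\le C(1+|u|)^3\,T^{1-2H}\big(\|B_T\|_2^2+\|B_\infty\|_2^2\big).$$
So (9) holds with $r=|v_T-\sigma^2|$ and $r'=T^{1-2H}$. Lemma 7 now yields (8). ∎

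## 6. The initial condition

**Proposition 10.** *Let $X_0$ be non-anticipating. For large $T$ the variable $F_T$ has a density, and*
$$\|\mathcal L(F_T)-\mathcal L(F_T^0)\|_1=O(\varepsilon\log^2T).$$
*In (a)–(c), more precisely,*
$$\|\mathcal L(F_T)-\mathcal L(F_T^0)+\varepsilon\beta p'\|_1=o(\varepsilon).$$

*Proof.* **Step 1: conditioning.** Let $\mathcal F=\mathcal G\vee\sigma(X_0)$ and $h(t)=PS_\alpha(t)Y$. Write
$$PZ=\zeta+\Gamma,\qquad PX=\zeta+h+\Gamma.$$
Both $\zeta$ and $h$ are $\mathcal F$-measurable. By joint Gaussianity, $\Gamma$ is independent of $\mathcal G$. By non-anticipation it is therefore independent of $\mathcal F$.

Let $K^+$ be the covariance of $\Gamma$ in $\mathfrak H_T$, and put $B^+=\varepsilon K^+$. The difference $K_T-K^+$ is the covariance of $\zeta$, so it is nonnegative with trace $\tau$. By Lemma 6, Lemma 8 applies to $B^+$.

Put $J_u=(1-2iuB^+)^{-1}$, so that $\|J_u\|\le1$, and extend the inner product bilinearly to complex vectors. Diagonalising $B^+$ shows that, for $x\in\mathfrak H_T$, the variable $\varepsilon(\|x+\Gamma\|^2-Tm)$ has characteristic function
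$$\Theta_x(u)=\phi_{B^+}(u)\exp\big\{iu\varepsilon(\langle J_ux,x\rangle-\tau)\big\}.$$
Since $\operatorname{Re}\frac{iu}{1-2iu\lambda}\le0$ for $\lambda\ge0$, and $(uJ_u)'=J_u^2$, we have
$$|\Theta_x(u)|\le C(1+|u|)^{-12},\qquad\Theta_x'=\Theta_x\big(\Psi_{B^+}'+i\varepsilon\langle J_u^2x,x\rangle-i\varepsilon\tau\big).\tag{10}$$

Given $\mathcal F$, the characteristic functions of $F_T$ and $F_T^0$ are $\Theta_{\zeta+h}$ and $\Theta_\zeta$. In particular, $F_T$ has a density. Moreover,
$$\Theta_{\zeta+h}(u)-\Theta_\zeta(u)=iu\varepsilon\int_0^1D_s(u)\Theta_{\zeta+sh}(u)\,ds,\qquad D_s(u)=2\langle J_u(\zeta+sh),h\rangle.\tag{11}$$

**Step 2: a good event.** Let
$$\Omega_T=\{\varepsilon|Y|^2\le1,\ \|\zeta\|^2\le8\tau\log T\}.$$
If $\tau>0$, then $\|\zeta\|^2/\tau$ is a convex combination of $\chi_1^2$ variables. Jensen's inequality gives $\mathbb Ee^{\|\zeta\|^2/(4\tau)}\le\sqrt2$. So the second condition fails with probability $O(T^{-2})$, and this is trivially true if $\tau=0$. Since $|Y|^2$ is integrable, we conclude that $\mathbb P(\Omega_T^c)=o(\varepsilon)$.

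**Step 3: bounds on $\Omega_T$.** The variable
$$\Upsilon=1+|Y|^2+\Big(\int_{(0,\infty)}e^{-\rho t}|\zeta(t)|\,\nu(dt)\Big)^2$$
is integrable and does not depend on $T$. From $|h(t)|\le Ce^{-\rho t}|Y|$ we get $|D_s(0)|\le C\Upsilon$. By (3) and the boundedness of $R$,
$$\|K^+h\|^2\le\|K^+\|\langle K^+h,h\rangle\le\|K_T\|\langle K_Th,h\rangle\le C\Lambda|Y|^2.$$
Also $D_s'(u)=4i\langle J_u^2(\zeta+sh),B^+h\rangle$. Hence on $\Omega_T$, uniformly in $u$ and $s\in[0,1]$,
$$|D_s'(u)|\le C\delta\sqrt{\log T}\,\Upsilon,\qquad\varepsilon\|\zeta+sh\|^2+\varepsilon\tau\le C(\delta\log T+\varepsilon|Y|^2).\tag{12}$$
Combining (7) and (10)–(12) gives
$$1_{\Omega_T}\|\Theta_{\zeta+h}-\Theta_\zeta\|_*\le C\varepsilon(1+\delta\log T)^2\,\Upsilon.\tag{13}$$
Apply (6) to the conditional laws on $\Omega_T$, and use the trivial bound $2$ on $\Omega_T^c$. Taking expectations proves the first claim.

**Step 4: the limit in (a)–(c).** Here $\delta\log T\to0$. Put
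$$\Xi=\int_{(0,\infty)}\big(2\langle\zeta,h\rangle+|h|^2\big)\,d\nu.$$
Then $|\Xi|\le C\Upsilon$ and $\mathbb E\Xi=\beta$.

Fix an outcome with $\Upsilon<\infty$, and let $T\to\infty$ through values for which $\Omega_T$ occurs. By (10), (12) and Lemma 8, for each $u$ and $s$,
$$\Theta_{\zeta+sh}\to\hat p,\qquad\Theta_{\zeta+sh}'\to\hat p\,',\qquad D_s'\to0,\qquad D_s\to2\int_{(0,\infty)}\langle\zeta+sh,h\rangle\,d\nu .$$
Dominated convergence in $(u,s)$, applied to (11) and its derivative, gives almost surely
$$1_{\Omega_T}\big\|\varepsilon^{-1}(\Theta_{\zeta+h}-\Theta_\zeta)-iu\,\Xi\,\hat p\big\|_*\to0.$$
By (13) this quantity is at most $C\Upsilon$, so its expectation tends to zero. Finally, $iu\hat p=-\widehat{p'}$ and $\mathbb E[\Xi1_{\Omega_T}]\to\beta$. The second claim follows from (6) and Step 2. ∎

## 7. Proof of Theorem 1

Let $\eta=1/(T\varepsilon)$, which tends to zero. Then $M_T=m+\eta F_T$, so
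$$\mathcal E_T=\psi_\eta(F_T),\qquad\psi_\eta(x)=\frac{2Hm}\eta\Big(1-\big(1+\tfrac{\eta x}m\big)^{-1/(2H)}\Big).$$
For a signed measure $\mu$, let $\Pi_\eta\mu$ be the image under $\psi_\eta$ of its restriction to $(-m/\eta,\infty)$. The map $\Pi_\eta$ is a linear contraction for $\|\cdot\|_1$. We claim that for every Schwartz function $f$,
$$\|\Pi_\eta f-f-c\eta(x^2f)'\|_1=O(\eta^2).\tag{14}$$

The inverse of $\psi_\eta$ is $y\mapsto\eta^{-1}\chi(\eta y)$, where
$$\chi(z)=m\Big(\big(1-\tfrac z{2Hm}\big)^{-2H}-1\Big)=z+cz^2+O(z^3).$$
Fix $z_0\in(0,2Hm)$ such that $|\chi(z)-z|\le|z|/2$ for $|z|\le z_0$. For $|y|\le z_0/\eta$, Taylor's formula and the rapid decay of $f,f',f''$ show that the density of $\Pi_\eta f$ is
$$f\big(\eta^{-1}\chi(\eta y)\big)\chi'(\eta y)=f(y)+c\eta(y^2f)'(y)+O\big(\eta^2(1+|y|)^{-2}\big).$$
The preimage of this interval contains $\{|x|\le z_0/(2\eta)\}$. So each measure in (14) has total variation $O(\eta^2)$ outside the interval. This proves (14).

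Let $\tilde q_T$ be $q_T$ with the term containing $(x^2p)'$ deleted. In (c)–(e) we have $\varepsilon\log^2T=o(r_T)$; in (e) this is because $1-2H<2H-2$. Hence Lemma 7 and Propositions 9 and 10 give
$$\|\mathcal L(F_T)-p-\tilde q_T\|_1=o(r_T).$$
The function $\tilde q_T$ is a combination of $p',p'',p'''$ with coefficients $O(r_T)$. Applying $\Pi_\eta$ and (14) yields
$$\|\mathcal L(\mathcal E_T)-p-\tilde q_T-c\eta(x^2p)'\|_1=o(r_T)+O(\eta r_T+\eta^2).$$
Now $\eta=T^{-1/2}$ in (a) and (b), $\eta=o(r_T)$ in (c) and (d), and $\eta=T^{2H-2}$ in (e). This proves the expansion, and (1) follows.

It remains to prove the exact orders. Both $\|f\|_1$ and $\sup_x|\int_{-\infty}^xf|$ are norms, and all norms on a finite-dimensional space are equivalent.

In (a)–(d), the functions $p',p'',p'''$ are linearly independent. The identity $x^2p=\sigma^2p+\sigma^4p''$ gives, in (a) and (b),
$$q=(c\sigma^2-\beta)p'+(c\sigma^4-\kappa/6)p'''.$$
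This identifies the exception in (a), and $\beta=0$ for the stationary solution. In (b) and (c) we have $c_*\ne0$, and in (d) we have $\operatorname{Tr}L^3>0$.

In (e), the functions $p''$ and $(x^2p)'$ are linearly independent. Otherwise, integration would give $p'=\theta x^2p$ for some real $\theta$. Then $p$ would be proportional to $e^{\theta x^3/3}$, which is not integrable. ∎

## 8. The remaining proofs

### Proof of Proposition 2

Put $R_0(t)=|t|^{2H-2}L$ and $\Delta=R-R_0$. By (2) and $H>3/4$, we have $\Delta\in L^1\cap L^2$ with values in the Hilbert–Schmidt operators. Moreover,
$$b=2\int\big(\|R\|_2^2-\|R_0\|_2^2\big)dt=2\int\big(2\langle R,\Delta\rangle-\|\Delta\|_2^2\big)dt .$$

Complexify the spaces. As a tempered distribution, $R_0$ is the Fourier transform of $f_0(\lambda)=c_H'|\lambda|^{1-2H}GG^*$, with $c_H'>0$. We also have
$$\int_0^\infty e^{-i\lambda t}k(t)\,dt=U_\lambda G,\qquad U_\lambda=-\alpha A(i\lambda-\alpha A)^{-1}.$$
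The spectral form of the Wiener isometry gives $R(t)=\int e^{i\lambda t}f(\lambda)\,d\lambda$, where $f=U_\lambda f_0U_\lambda^*$ and $\int\operatorname{Tr}f=m$.

Apply Fubini's theorem to $\int\langle R,\Delta\rangle$ and Plancherel's theorem to $\int\|\Delta\|_2^2$. This gives
$$b=4\pi\int\big(2\langle f,f-f_0\rangle-\|f-f_0\|_2^2\big)d\lambda=4\pi\int\big(\|f\|_2^2-\|f_0\|_2^2\big)d\lambda .$$
Since $A$ is self-adjoint, the spectral theorem gives $|U_\lambda x|<|x|$ for $x\ne0$ and $\lambda\ne0$. As $G\ne0$, the last integrand is strictly negative. ∎

### Proof of Theorem 3

The map $\psi_\eta$ is increasing, so $d_K(\mathcal E_T,\mathcal E^0_T)=d_K(F_T,F_T^0)$. By Lemma 8, the densities of $F_T^0$ are uniformly bounded for large $T$. Also $|F_T-F_T^0|\le\varepsilon\Xi_1$, where
$$\Xi_1=\int_{(0,\infty)}\big(2|PZ||h|+|h|^2\big)d\nu$$
is integrable. For every fixed $\theta>0$, the standard smoothing bound gives
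$$d_K(F_T,F_T^0)\le C\theta\sqrt\varepsilon+\mathbb P(\Xi_1>\theta/\sqrt\varepsilon)=C\theta\sqrt\varepsilon+o(\sqrt\varepsilon).$$
Since $\theta$ is arbitrary, this and Theorem 1 prove the upper bounds.

For the lower bound, note that $PS_\alpha(1)\neq0$; otherwise analyticity would force $P=0$. Choose $x_0$ so that $h_0(t)=PS_\alpha(t)x_0$ has norm at least $1$ in $\mathfrak H_1$. Define
$$T_j=2^j,\qquad d_j=T_j^{-1/4}/j,\qquad A_j=\{-d_j<F^0_{T_j}\le0\}.$$
By Lemma 8 and Fourier inversion, the density of $F_T^0$ converges uniformly to $p$. Hence $\mathbb P(A_j)\sim p(0)d_j$. Set
$$X_0=Z(0)+yx_0,\qquad y=\Big(4\sum_jd_j\sqrt{T_j}\,1_{A_j}\Big)^{1/2}.$$
Then $\mathbb Ey^2\le C\sum_jj^{-2}<\infty$.

The variable $N_T=\langle PZ,h_0\rangle$ is centred Gaussian with bounded variance. So, outside an event of probability $O(1/T)$,
$$F_T\ge F_T^0+\varepsilon(y^2/2-2N_T^2)\ge F_T^0+\varepsilon y^2/2-C\varepsilon\log T.$$
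Let $T=T_j$ be large. On $A_j$ we have $\varepsilon y^2/2\ge2d_j$, so the right side is positive. Therefore
$$\mathbb P(F_T\le0)\le\mathbb P(F_T^0\le C\varepsilon\log T)-\mathbb P(A_j)+O(1/T)\le\mathbb P(F_T^0\le0)-\tfrac12p(0)d_j .$$
For $H<11/16$, Theorem 1 gives $d_K(\mathcal E^0_{T_j},p)=o(d_j)$. The triangle inequality finishes the proof. ∎

### Proof of Theorem 4

Sections 4 and 5 use only that the process is stationary and Gaussian, with a bounded covariance satisfying (2). This holds for the increments of $W$, whose covariance is
$$R(i-j)=\int_{i-1}^i\int_{j-1}^jL|t-s|^{2H-2}\,ds\,dt .$$
So (8) applies to $V_n$, and its error term is $o(n^{3-4H})$. It remains to show that $b<0$.

The displayed formula says that the step kernel of $K_n$ is the orthogonal projection, in $L^2([0,n]^2)$, of the kernel of $K_n^0$ onto the functions constant on unit squares. Each of the $n$ diagonal squares contributes the same positive amount $\theta$ to the squared projection error. Hence
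$$\|K_n^0\|_2^2-\|K_n\|_2^2=\|K_n^0-K_n\|_2^2\ge\theta n .$$
By Lemma 7,
$$b=\lim_{n\to\infty}\frac2n\big(\|K_n\|_2^2-\|K_n^0\|_2^2\big)\le-2\theta<0.\qquad∎$$

## References

- **[BBNP]** H. Biermé, A. Bonami, I. Nourdin, G. Peccati, *Optimal Berry–Esseen rates on the Wiener space: the barrier of third and fourth cumulants*, ALEA 9 (2012).
- **[BN]** J.-C. Breton, I. Nourdin, *Error bounds on the non-normal approximation of Hermite power variations of fractional Brownian motion*, arXiv:0804.2528.
- **[CKM]** P. Cheridito, H. Kawaguchi, M. Maejima, *Fractional Ornstein–Uhlenbeck processes*, Electron. J. Probab. 8 (2003).
- **[DRZ]** M.-C. Düker, M. D. Ruiz-Medina, P. Zoubouloglou, *A Dobrushin–Major–Taqqu theorem for Hilbert space-valued random variables*, arXiv:2611.06011.
- **[EC]** K. Es-Sebaiy, Y. Chen, *New Berry–Esseen bounds for parameter estimation of Gaussian processes observed at high frequency*, arXiv:2603.05163.
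- **[HNZ]** Y. Hu, D. Nualart, H. Zhou, *Parameter estimation for fractional Ornstein–Uhlenbeck processes of general Hurst parameter*, arXiv:1703.09372.
- **[KM]** P. Kříž, B. Maslowski, *Central limit theorems and minimum-contrast estimators for linear stochastic evolution equations*, Stochastics 91 (2019); arXiv:1805.10964, whose numbering we follow.
- **[NP]** I. Nourdin, G. Peccati, *The optimal fourth moment theorem*, arXiv:1305.1527.
- **[NV]** L. Neufcourt, F. Viens, *A third-moment theorem and precise asymptotics for variations of stationary Gaussian sequences*, arXiv:1603.00365.
- **[T+]** Z. Tang, Y. Li, H. Yang, H. Yi, Y. Chen, *Berry–Esseen bound for the moment estimation of the fractional Ornstein–Uhlenbeck model under fixed step size discrete observations*, arXiv:2504.02482.
- **[TY]** C. A. Tudor, N. Yoshida, *Asymptotic expansion of the drift estimator for the fractional Ornstein–Uhlenbeck process*, arXiv:2403.00967.
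- **[Zi]** R. Zintout, *Total variation distance between two double Wiener–Itô integrals*, arXiv:1302.1171.
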